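\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\HH}{\mathbb H}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\gys}{\mathrm{gys}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\hkr}{I_{\mathrm{HKR}}}
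\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[The duality map with arbitrary coefficients]{The duality map on Hochschild homology with coefficients in an arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramadoss, following Markarian, showed that the HKR map turns the duality map on Hochschild homology into multiplication by the Todd genus. This paper computes the duality map with coefficients in an arbitrary kernel, for any smooth scheme in characteristic $0$. It is multiplication by the Jacobian of an explicit logarithm on the formal neighborhood of the diagonal, and the Todd genus is the constant term of this Jacobian. A Lefschetz--Riemann--Roch formula for all correspondences follows. For a smooth correspondence, possibly ramified on both sides, we also express the duality map by characteristic classes of a canonical vector field. This is done under a hypothesis which we show to be necessary.
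\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to extend the main theorem of Ramadoss [1] to Hochschild homology with arbitrary coefficients. Let $X$ be a smooth scheme over a field of characteristic $0$, with shifted canonical bundle $S_X$. For every complex $\cF$ on $X\times X$ (a \emph{kernel}) there is a duality map $D_\cF$ from the Hochschild homology of $\cF$ to the Hochschild cohomology of $\cF\otimes S_X$. It is the geometric form of Van den Bergh's duality [4]. Theorem 1 of [1], which builds on Markarian [2], computes this map when $X$ is proper and $\cF=\cO_\Delta$. Under the Hochschild--Kostant--Rosenberg (HKR) map, it is multiplication by the Todd genus, up to a sign involution. This determines C\u ald\u araru's Mukai pairing [3] and yields the Riemann--Roch theorem.

Grivaux [5] proved a version of this theorem for arbitrary complex manifolds. Grivaux [6] and Yu [7] studied self-intersections of other submanifolds, and Naef and Safronov [8] found the Todd genus as a ratio of volume forms on loop stacks. For kernels that are not supported on the diagonal, the closest published result is due to Kondyrev and Prikhodko [9]. They treat the graph of an endomorphism whose fixed locus is smooth and whose normal derivative does not have the eigenvalue $1$. The Lefschetz formula in that situation is due to Toledo and Tong [11], and the HKR theorem for automorphisms of finite order to Arinkin, C\u ald\u araru and Hablicsek [10]. For isolated degenerate fixed points, including those of a flow, see O'Brian [12].

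Theorem 1 of this paper computes $D_\cF$ with no hypothesis on $\cF$. An ordinary differential equation produces a Koszul resolution of $\cO_\Delta$ on the whole formal neighborhood of the diagonal. On the resulting complexes, $D_\cF$ is multiplication by a single determinant $\Td$, which does not depend on $\cF$. The theorem of [1] is the restriction of this statement to the diagonal. Twisted Koszul resolutions and their dual classes were constructed recursively by Toledo and Tong [13], and low order terms of such a resolution are computed in [7]. The contribution here is a closed formula to all orders. It gives a Lefschetz--Riemann--Roch formula for every correspondence, singular or not, and in particular for every rational self-map.

The complexes in Theorem 1 depend on a choice of formal coordinates. Theorem 2 removes all choices for smooth correspondences $(g,f):C\to X\times X$ such that the multiplicity of $1$ as a root of $\det(dg-\lambda\,df)$ is finite and locally constant along the coincidence scheme. That scheme may be singular and non-reduced, and both $f$ and $g$ may ramify along it. Hodge cohomology is replaced by the Koszul complex of a canonical vector field on a smooth formal scheme. The duality map becomes multiplication by an equivariant Todd class divided by an Euler class. Proposition 3 shows that the hypothesis is necessary, so that no statement of this form holds for all correspondences.

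Several of our tools come from elsewhere. The formal coordinates are those of Kapranov [14]. Selecting paths by a gauge condition is a standard way to integrate $L_\infty$-algebras; see [15]. The HKR map in Theorem 2 is given by Chen's iterated integrals, as in the work of Block and Getzler [16] on compact groups. Its target, and the Atiyah class there, go back to Bott and to Carrell and Lieberman [17]. The formal scheme in Theorem 2 is an algebraic counterpart of the center manifold in dynamics. The passage from duality to traces is the Lefschetz--Verdier argument [18].

\subsection*{The layout of this paper}
Section 1 defines the maps involved, states the two theorems and derives their consequences. Section 2 treats iterated integrals of Hochschild chains. Section 3 proves Theorem 1. Section 4 constructs the vector field and proves the HKR theorem for correspondences. Section 5 contains the linear algebra needed to compare two traces. Section 6 carries out the computation that proves Theorem 2.

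\section{The main theorems and the Lefschetz--Riemann--Roch formula}

\subsection*{Notation and conventions}
Let $k$ be a field of characteristic $0$. Schemes are separated and of finite type over $k$. The scheme $X$ is smooth of pure dimension $n$, and need not be proper. We write $\Delta$ for its diagonal, $p_1,p_2$ for the projections, $\cO^e=\Delta^{-1}\cO_{X\times X}$ and $S_X=\Sym^n(\Omega_X[1])$. A \emph{kernel} is a bounded complex of quasi-coherent sheaves on $X\times X$. Functors between derived categories are derived. A formal scheme is \emph{smooth} if it is locally cut out, in a completion of a smooth scheme, by functions with independent differentials. Differential forms on formal schemes are continuous.

An \emph{algebra} is a sheaf of graded commutative dg $k$-algebras. All differentials are denoted by $Q$, and the Koszul sign rule is in force. If $K$ is adically complete, $K\{t\}$ denotes the completion of $K[t]$, and
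$$\widetilde K=K\{t\}\oplus\epsilon K\{t\},\qquad \epsilon=Qt .$$
The maps $\ev_0,\ev_1:\widetilde K\to K$ that set $\epsilon=0$ and $t=0,1$ are $K$-linear homotopy equivalences. If $\int(x+\epsilon y)=\int_0^1y\,dt$, then
\begin{equation}\label{stokes}
\textstyle Q\int+\int Q=\ev_1-\ev_0 .
\end{equation}

The Koszul algebra of a sequence $z_1,\dots,z_r$ in a ring $A$ is $A[\eta_1,\dots,\eta_r]$, with $\eta_i$ of degree $-1$ and $Q\eta_i=z_i$. The fundamental local isomorphism [19, III.7] gives two morphisms in derived categories. The first is $\bq:\cO_\Delta\to p_2^*S_X$. The second is $\gys:S_Y\to S_{Y'}$, for a closed immersion $Y\subset Y'$ of smooth formal schemes. In terms of local equations $z_i$ they are
$$\bq(\eta_1\cdots\eta_n)=(-d_2z_1)\cdots(-d_2z_n),\qquad
\gys(\eta_1\cdots\eta_r\,\omega)=(-dz_1)\cdots(-dz_r)\,\omega,$$
where $d_2$ differentiates in the second variable. In both cases the relevant $R\cH om$ is a line bundle in degree $0$, so the local formula determines the morphism. Our $\bq$ is the morphism so named in [1, Section 5].

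\subsection{The duality map with coefficients}
The left adjoint $\Delta_!$ of $\Delta^*$ takes $\cO_X$ to $\Delta_*S_X^{-1}$. Adjunction, followed by tensoring with $p_2^*S_X$, gives the \emph{duality map}
$$D_\cF:\RHom_X(\cO_X,\Delta^*\cF)\to\RHom_{X\times X}(\cO_\Delta,\cF\otimes p_2^*S_X).$$
The counit of the adjunction is given by $\bq$ [1, proof of Proposition 36]. Thus, if $a$ is regarded as a section of $\cF\otimes\cO_\Delta=\Delta_*\Delta^*\cF$, then $D_\cF(a)$ is the composite
\begin{equation}\label{dual}
\cO_\Delta\xrightarrow{\ a\,\cdot\ }\cF\otimes\cO_\Delta\xrightarrow{\ 1\otimes\bq\ }\cF\otimes p_2^*S_X .
\end{equation}
The reader may take \eqref{dual} as the definition.

By the Jouanolou--Thomason theorem [20, Proposition 4.4] there is a torsor $\rho:\widetilde X\to X$ under a vector bundle with $\widetilde X$ affine. The algebra $\cA=\rho_*\Omega^\bullet_{\widetilde X/X}$, with differential $\bar\partial$, is a resolution of $\cO_X$. It plays the role of the Dolbeault complex. Let $\mathcal I\subset\cO^e$ be the ideal of the diagonal, and put
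$$\cJ=\varprojlim\cA\otimes_{\cO_X}\cO^e/\mathcal I^r,$$
where $\cO_X$ acts through $p_1$. Identify $\Omega_X$ with $\mathcal I/\mathcal I^2$ by $dy\mapsto1\otimes y-y\otimes1$. Since $\widetilde X$ is affine, we can lift $\rho^*\Omega_X$ to the ideal of the diagonal in $\cJ^0$. Fix such a lift. A local frame of $\Omega_X$ then gives
$$\cJ=\cA[[\xi^1,\dots,\xi^n]],\qquad Q=\bar\partial+R^i(\xi)\frac{\partial}{\partial\xi^i},$$
where $R^i\in\cA^1[[\xi]]$ vanishes to order $2$ at $\xi=0$. Repeated indices are summed, and lower indices on $R$ denote derivatives in $\xi$. The quadratic part of $R$ represents the Atiyah class of $T_X$; compare [14].

Let $\cK=\cA\,\widehat\otimes\,\widehat{\Sym}(\Omega_X)\otimes\Sym(\Omega_X[1])$ be the Koszul complex of the zero section of the tangent bundle. In the same frame,
$$\cK=\cA[[c^1,\dots,c^n]][\theta^1,\dots,\theta^n],\qquad Q\theta^i=-c^i,\qquad Qc^i=0 .$$
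The $\theta^i$ generate a nilpotent ideal. Hence the equation
\begin{equation}\label{ode}
\dot x^i=c^i-\theta^jR^i_j(x),\qquad x(0)=0,
\end{equation}
has a unique solution, reached after finitely many Picard iterations. The equation does not depend on the frame.

\begin{prop}
The substitution $\xi=x(1)$ is a map of algebras $\cJ\to\cK$. It identifies $\cK$ with $\cJ[\theta]$ as a graded algebra, and $(\xi)=(c)$ as ideals. Locally, $\cK$ is isomorphic to the Koszul algebra over $\cJ$ of a system of equations of the diagonal. The projection $\cK\to\cA$ makes $\cK$ a bounded $\cO^e$-flat resolution of $\cO_\Delta$.
\end{prop}

This is proved in Section 3. Write $c=\Log(\xi,\theta)$. Thus the differential of $\cK=\cJ[\theta]$ is that of $\cJ$ minus contraction with $\Log$. Put $\At(t)^i_l=\theta^jR^i_{jl}(x(t))$. The matrix $Y=\partial x/\partial c$ satisfies $\dot Y=1-\At(t)Y$ and $Y(0)=0$. The \emph{Todd form} $\Td=\det(\partial\Log/\partial\xi)$ is therefore
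\begin{equation}\label{todd}
\Td=\det\Big(\sum_{l=0}^n(-1)^l\int_{1\ge t_1\ge\dots\ge t_{l+1}\ge0}\At(t_1)\cdots\At(t_l)\,dt_1\cdots dt_{l+1}\Big)^{-1}.
\end{equation}

Let $\cS=\cJ\otimes_{\cO^e} p_2^*S_X$. Let $\pi_n:\cJ[\theta]\to\cS$ be the $\cJ$-linear map that sends $\theta^1\cdots\theta^n$ to $d_2\xi^1\cdots d_2\xi^n$ and kills the other monomials in $\theta$. In general it is not a map of complexes. For a kernel $\cF$ put
$$\cH_\bullet(\cF)=\cF\otimes_{\cO^e}\cK,\qquad \cH^\bullet(\cF)=\cH om_\cJ(\cK,\cF\otimes_{\cO^e}\cS).$$
These are complexes of differential forms and of polyvector fields with coefficients in $\cF$. By Proposition 1 they compute the source and the target of $D_\cF$. For the target we use that $R\cH om(\cO_\Delta,\cO^e)$, a shifted line bundle on the diagonal, is unchanged by tensoring with $\cJ$. We denote the resulting HKR isomorphisms by $I_\cF$ and $\widehat I_\cF$.

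\begin{thm}
For every kernel $\cF$, the map $a\mapsto\pi_n(a\cdot\Td\cdot-)$ is an isomorphism of complexes $\cH_\bullet(\cF)\to\cH^\bullet(\cF)$, and the square
$$\begin{CD}
\RHom_X(\cO_X,\Delta^*\cF)@>{D_\cF}>>\RHom_{X\times X}(\cO_\Delta,\cF\otimes p_2^*S_X)\\
@V{I_\cF}VV @AA{\widehat I_\cF}A\\
R\Gamma(X,\cH_\bullet(\cF))@>{a\,\mapsto\,\pi_n(a\cdot\Td\cdot-)}>>R\Gamma(X,\cH^\bullet(\cF))
\end{CD}$$
is commutative.
\end{thm}

For $\cF=\cO_\Delta$ we have $\xi=c=0$. Then $\At(t)$ is the Atiyah class $\At$ of $T_X$, and \eqref{todd} becomes $\det\big(\At/(1-e^{-\At})\big)=\td(T_X)$. Section 3.3 checks that the square is then the one in [1, Theorem 1].

\subsection{Correspondences}
Let $C$ be smooth of pure dimension $n$, let $\psi=(g,f):C\to X\times X$ be a morphism, and let $Z=\psi^{-1}(\Delta)$ be the coincidence scheme. Put $\omega_f=S_C\otimes f^*S_X^{-1}$. By \eqref{dual} and the projection formula, the duality map of every kernel $\psi_*\mathcal G$ is $a\mapsto\psi^*\bq\,(a\cdot-)$. We describe $\psi^*\bq:\psi^*\cO_\Delta\to f^*S_X$ without auxiliary choices.

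For $z\in Z$ let $m(z)\le\infty$ be the order of vanishing of $\det(dg_z-\lambda\,df_z)$ at $\lambda=1$. Call $\psi$ \emph{admissible} if $m$ is finite and locally constant. We treat the connected components of $Z$ separately, so that $m$ is then a number.

For a commutative $k$-algebra $T$, let $\fF(T)$ be the set of morphisms $\gamma:\Spec T[t]\to C$ such that
$$g(\gamma(t))=f(\gamma(t+1))$$
and such that, modulo some nilpotent ideal of $T$, $\gamma$ is independent of $t$ and factors through $Z_\red$. We call $\fF$ the \emph{space of polynomial orbits}. Let $\widehat C$ be the completion of $C$ along $Z$.

\begin{prop}
Let $\psi$ be admissible. The map $\gamma\mapsto\gamma(0)$ identifies $\fF$ with a smooth closed formal subscheme of $\widehat C$, of dimension $m$ and with reduced scheme $Z_\red$. Translation in $t$ is the flow $e^{tv}:\cO_\fF\to\cO_\fF\{t\}$ of a vector field $v$ that vanishes on $Z_\red$, and $g^*=e^vf^*$ on $\fF$. The map $f^*\Omega_X|_\fF\to\Omega_\fF$ is onto. If $N'$ is its kernel and $N$ is the conormal bundle of $\fF$, then $f^*-g^*:N'|_{Z_\red}\to N|_{Z_\red}$ is an isomorphism.
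\end{prop}

This is proved in Section 4. The substitute for the Hodge complex is the algebra
$$K=\big(\Sym(\Omega_\fF[1]),\ Q=\iota_v\big).$$
The projection $\pi_m:K\to S_\fF$ is a map of complexes. For a function $r$ on $X$ put $r(t)=e^{tv}f^*r$. On the Hochschild chains that represent $\psi^*\cO_\Delta$ (Section 2), define
\begin{equation}\label{hkr}
I(a[r_1|\dots|r_j])=a\int_{1\ge t_1\ge\dots\ge t_j\ge0}dr_1(t_1)\wedge\dots\wedge dr_j(t_j)\ dt_1\cdots dt_j\ \in K .
\end{equation}

\textbf{Holonomy.} The formula $h(a)=e^{tv}a+\epsilon\,d(e^{tv}a)$ defines a map of algebras $h:\cO_\fF\to\widetilde K$. Let $\phi$ be the time one map of the flow, and let $E$ be a vector bundle on $\fF$. The maps $\ev_0$ and $\ev_1$ from $h^*E=\widetilde K\otimes_hE$ to $K\otimes E$ and $K\otimes\phi^*E$ are quasi-isomorphisms. Put $\hol=\ev_1\ev_0^{-1}$, a morphism in the derived category $D(K)$.

Since $g=f\phi$ on $\fF$, pull-back of forms gives maps $f^*:N'\to N$ and $g^*:\phi^*N'\to N$. The \emph{Euler class} is
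$$\be=\det\big(f^*-g^*\circ\hol:K\otimes N'\to K\otimes N\big)\in\HH^0(Z,K\otimes\omega_f).$$
Here $\det$ is the induced map on top exterior powers. The class $\be$ is invertible, because its restriction to $Z_\red$ is invertible by Proposition 2.

\textbf{The Todd class.} Let $E$ be equivariant for the flow, with Lie derivative $L_v$. Put $\mathcal P(E)=K[\epsilon]\otimes E$, the tensor product being taken along $a\mapsto a+\epsilon\,da$. Give it the differential determined by $Q(1\otimes s)=-\epsilon\otimes L_vs$. It is an extension of $K\otimes E$ by $\epsilon K\otimes E$. Write its connecting morphism as $-\epsilon\,\At_v(E)$. For $v=0$ and $L_v=0$ this is the jet sequence, and $\At_v(E)$ is the Atiyah class. Lemma 4 shows that $\At_v(E)$ is always nilpotent. We put
$$\td_v=\det\frac{\At_v(\Omega_\fF)}{\exp\At_v(\Omega_\fF)-1}\in\HH^0(Z,K).$$

Completion along $Z$ changes neither a perfect complex supported on $Z$ nor the morphisms from it to a shifted vector bundle. We make these identifications without comment.

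\begin{thm}
Let $\psi$ be admissible. Then $I$ is a quasi-isomorphism of algebras, and the square
$$\begin{CD}
\psi^*\cO_\Delta@>{\psi^*\bq}>>f^*S_X\\
@V{I}VV @AA{\gys\,\circ\,\pi_m}A\\
K@>{\td_v\,\be^{-1}}>>K\otimes\omega_f^{-1}
\end{CD}$$
is commutative in the derived category of $C$.
\end{thm}

Suppose that $f=\mathrm{id}$ and $v=0$. Then $\fF=Z$, and $\hol=\exp\At$ by Lemma 4. The bottom arrow is then the class found in [9].

\subsection{The Lefschetz--Riemann--Roch formula}
Let $X$ be proper. Fix the sign of the Serre trace $\tr_X$ so that the composite $\cO_X\xrightarrow{p_{1*}\bq}p_{1*}p_2^*S_X\xrightarrow{\tr_X}\cO_X$ is the identity. Let $E$ be a vector bundle on $X$, and let $\cF$ be a kernel with morphisms
$$u:p_1^*E\to\cF\otimes p_2^*E,\qquad \ell:p_{2*}\cF\to\cO_X .$$
Pull-back by $p_1$, followed by $u$ and $\ell$, is an endomorphism $u_*$ of $H^*(X,E)$. Let $L(u)$ be its supertrace.

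For example, any proper scheme $C$ with a morphism $\psi=(g,f)$ to $X\times X$, together with a morphism $u:g^*E\to f^!E$, gives such data. One takes $\cF=\psi_*f^!\cO_X$, and $\ell$ is the trace of $f$.

Let $\int_\ell$ be the composite
$$\HH^0(X,\cH^\bullet(\cF))=\mathrm{Hom}(\cO_\Delta,\cF\otimes p_2^*S_X)\to\HH^0(\cF\otimes p_2^*S_X)\xrightarrow{\ \ell\ }\HH^0(S_X)\xrightarrow{\tr_X}k .$$
Choose an isomorphism $\cJ^0\otimes p_2^*E\cong\cJ^0\otimes p_1^*E$ that is the identity on the diagonal. The differential of $\cJ\otimes p_2^*E$ becomes $Q+R^E(\xi)$, with $R^E(0)=0$. Let $P(t)$ be the solution of $\dot P=\theta^jR^E_j(x(t))P$ with $P(0)=1$, and put $\mathrm{ch}(E,u)=\tr(P(1)^{-1}u)$.

\begin{cor}
For all data as above,
$$L(u)=\int_\ell\pi_n\big(\mathrm{ch}(E,u)\cdot\Td\cdot-\big).$$
If they come from a proper admissible correspondence, and $\int_\fF=\tr_C\circ\,\gys\circ\pi_m$, then
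$$L(u)=\int_\fF\frac{\tr(u\circ\hol)\ \td_v}{\be}.$$
\end{cor}

\begin{proof}
The identity of $E$ is a section of $p_1^*E\otimes p_2^*E^\vee\otimes\cO_\Delta$. Its image under $\bq$ is a class
$$c_E\in H^*(X,E)\otimes H^*(X,E^\vee\otimes S_X).$$
By the normalization of $\tr_X$, pairing the second factor of $c_E$ with $s\in H^*(X,E)$ returns $s$. So $c_E$ is the coevaluation for Serre duality. Hence $L(u)$ is obtained by applying $u$ to $c_E$, contracting $p_2^*E$ with $p_2^*E^\vee$, and applying $\tr_X\circ\,\ell$. The first two operations commute with $\bq$. Therefore $L(u)=\int_\ell D_\cF(a)$, where $a$ is the trace of the composite of $u$ with the canonical isomorphism $p_2^*E\otimes\cO_\Delta\cong p_1^*E\otimes\cO_\Delta$. Over $\cK$ this isomorphism is $P(1)^{-1}$, by Lemma 2. Over $K$ it is $\hol$, by Lemma 1. Now apply Theorems 1 and 2.
\end{proof}

\subsection{The range of Theorem 2}

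\begin{prop}
The functor $\fF$ is a smooth formal scheme if and only if $\psi$ is admissible. If $Z$ is proper and connected and $m$ is finite at some point, the following are equivalent.
\begin{enumerate}
\item[(i)] The correspondence $\psi$ is admissible.
\item[(ii)] The algebra $\psi^*\cO_\Delta$ is quasi-isomorphic to $(\Sym(\Omega[1]),\iota_w)$ for some vector field $w$ on some smooth formal scheme with underlying space $Z$.
\item[(iii)] The line bundle $\omega_f|_{Z_\red}$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
The tangent space of $\fF$ at a closed point $z$ is the kernel of $dg_z-e^{\partial_t}df_z$ on $T_zC[t]$. By the Smith normal form over $k(z)[[\partial_t]]$, it has dimension $m(z)$. Together with Proposition 2, this gives the first assertion.

Theorem 2 shows that (i) implies (ii). Assume (ii). Consider the cotangent complex of the algebra over $k$, tensored down to $\cO_{Z_\red}$. By flat base change, completion does not affect this complex. Computed from $\psi^*\cO_\Delta$, it is an extension of $f^*\Omega_X[1]$ by $\Omega_C$. Computed from $w$, it is an extension of $\Omega[1]$ by $\Omega$. Comparing determinants gives (iii).

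If (iii) holds, the coefficients of $\det(dg-\lambda\,df)$ lie in the field $H^0(Z_\red,\cO)$. Thus $m$ is constant.
\end{proof}

In particular, $\psi$ is admissible if $Z$ is proper and some linear combination of $df$ and $dg$ is invertible along $Z$. For an inadmissible example, take $C=X=\mathbb P^2$ and
$$f=[x^2:y^2:z^2+xz],\qquad g=[x^2:y^2:z^2+yz].$$
At $[1:y:0]\in Z$ the determinant is $2y(1-\lambda)(y-\lambda)$, so $m$ jumps at $y=1$. No vector field computes $\psi^*\cO_\Delta$ along this connected component. Theorem 1 still applies to it.

\section{Hochschild chains and iterated integrals}

Let $\mathrm{Sh}=\bigoplus_j\cO_X^{\otimes j}[j]$, with tensor products over $k$ and the signed shuffle product. Its stalks are free graded commutative algebras, by Leray's theorem [21, Theorem 7.5]. Let $A$ be a sheaf of rings with two maps $g^*,f^*:\cO_X\to A$. The Hochschild complex is the algebra $H=A\otimes\mathrm{Sh}$, with
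\begin{align*}
Q[r_1|\dots|r_j]={}&g^*(r_1)[r_2|\dots|r_j]+\sum_{0<i<j}(-1)^i[\dots|r_ir_{i+1}|\dots]\\
&+(-1)^jf^*(r_j)[r_1|\dots|r_{j-1}].
\end{align*}
For $A=\cO^e$ and $(g^*,f^*)=(p_1^*,p_2^*)$ this is the bar resolution $\BAR$ of $\cO_\Delta$. If $y_1,\dots,y_n$ are \'etale coordinates, $\eta_i\mapsto[y_i]$ is a quasi-isomorphism from the Koszul algebra of the elements $p_1^*y_i-p_2^*y_i$ to $\BAR$. For a correspondence we pull sheaves back to the space $Z$, on which $f=g$. Then $H$ represents $\psi^*\cO_\Delta$.

Let $K$ be any complete $A$-algebra. A \emph{path} is a map of algebras $h:\cO_X\to\widetilde K$ with $\ev_0h=f^*$ and $\ev_1h=g^*$. Write $h(r)=r(t)+\epsilon\,r^\flat(t)$. Then $r\mapsto r^\flat$ is a derivation, and $Qr^\flat=\dot r$ in $K\{t\}$. For $(a,b)=(0,1)$, $(0,t)$ or $(t,1)$, put
$$I_a^b[r_1|\dots|r_j]=\int_{b\ge t_1\ge\dots\ge t_j\ge a}r_1^\flat(t_1)\cdots r_j^\flat(t_j)\,dt_1\cdots dt_j .$$
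Let $\cM=h^*\Omega_X[1]$, and write $\bd r\in\cM$ for the shift of $dr$. Define $A$-linear maps $I=I_0^1:H\to K$ and $\alpha:H\to\cM$, where
$$\alpha[r_1|\dots|r_j]=\sum_iI_t^1[r_1|\dots|r_{i-1}]\cdot\bd r_i\cdot I_0^t[r_{i+1}|\dots|r_j].$$
We also use the closed derivation of [1, Section 2.2],
$$\alpha_R:\BAR\to\BAR\otimes p_2^*\Omega_X[1],\qquad [r_1|\dots|r_j]\mapsto[r_1|\dots|r_{j-1}]\otimes dr_j .$$

\begin{lem}
The map $I$ is a map of algebras. The map $\alpha$ is a closed derivation over $I$, and $\ev_0\alpha=(I\otimes1)\alpha_R$. If $E$ is a vector bundle on $X$, then $I$ carries the canonical isomorphism $\BAR\otimes p_2^*E\cong\BAR\otimes p_1^*E$ to $\ev_1\ev_0^{-1}$, formed with $h^*E$.
\end{lem}

\begin{proof}
Put $h_0=f^*$, $h_t=h$ and $h_1=g^*$. The differential of $K$ replaces $r_i^\flat$ by $(-1)^{i-1}\dot r_i$. Integration in $t_i$ turns $\dot r_i$ into $r_i(t_{i-1})-r_i(t_{i+1})$, where $t_0=b$ and $t_{j+1}=a$. Neighboring terms combine because $\flat$ is a derivation. At a variable endpoint, $\epsilon\partial_t$ supplies the term $\epsilon r^\flat$ of $h(r)$. Hence
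\begin{equation}\label{chen}
\begin{aligned}
QI_a^b[r_1|\dots|r_j]={}&h_b(r_1)I_a^b[r_2|\dots|r_j]+\sum_{0<i<j}(-1)^iI_a^b[\dots|r_ir_{i+1}|\dots]\\
&+(-1)^jh_a(r_j)I_a^b[r_1|\dots|r_{j-1}].
\end{aligned}
\end{equation}
The shuffle decomposition of a product of simplices shows that $I_a^b$ is multiplicative. So $I$ is a map of algebras.

Apply \eqref{chen} to both integrals in $\alpha$. The terms containing $h$ combine into
$$(-1)^i\big(h(r_i)\bd r_{i+1}+h(r_{i+1})\bd r_i\big)=(-1)^i\bd(r_ir_{i+1}),$$
placed between the integrals of the remaining letters. These and the other terms are exactly the terms of $\alpha Q$. Next, cutting a word is a map of shuffle algebras, and the projection to words of length one is a derivation over the counit. Moreover $\sum_iI_t^1[r_1|\dots|r_i]\,I_0^t[r_{i+1}|\dots|r_j]=I[r_1|\dots|r_j]$. It follows that $\alpha$ is a derivation over $I$. At $t=0$ only the term $i=j$ of $\alpha$ survives, and it is $(I\otimes1)\alpha_R$.

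By \eqref{chen}, $I_0^t$ is a map of algebras $\BAR\to\widetilde K$ extending $(h,f^*)$. It carries the canonical isomorphism to a morphism $\widetilde K\otimes f^*E\to h^*E$. This morphism is the identity at $t=0$, where $I_0^t$ factors through the augmentation. Its value at $t=1$ is therefore $\ev_1\ev_0^{-1}$.
\end{proof}

\section{The exponential map and the proof of Theorem 1}

\subsection{The exponential map}

\begin{lem}
The substitution $\xi\mapsto x(t)-\epsilon\theta$ is a map of algebras $\mathrm{Exp}:\cJ\to\widetilde\cK$. The map $P(1):\cK\otimes p_1^*E\to\cK\otimes p_2^*E$ of Section 1.3 is closed and represents the canonical isomorphism.
\end{lem}

\begin{proof}
We must show that $Q(x-\epsilon\theta)=R(x-\epsilon\theta)$. The coefficient of $\epsilon$ in this equation is \eqref{ode}. It remains to show that $F^i=Qx^i-R^i(x)$ vanishes, where $Q$ now denotes the differential of $\cK$. The relation $Q^2=0$ in $\cJ$ reads $\bar\partial R^i+R^lR^i_l=0$. Its derivative is
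$$\bar\partial R^i_j+R^l_jR^i_l+R^lR^i_{jl}=0 .$$
From this and \eqref{ode} we get
$$\dot F^i=c^jR^i_j+\theta^j\big(\bar\partial R^i_j+(Qx^l)R^i_{jl}\big)-(c^l-\theta^jR^l_j)R^i_l=\theta^jF^lR^i_{jl}.$$
Since $F(0)=0$ and $(\theta)$ is nilpotent, $F=0$.

The pull-back of $\cJ\otimes p_2^*E$ along $\mathrm{Exp}$ has differential
$$Q+R^E(x)+\epsilon\big(\partial_t-\theta^jR^E_j(x)\big).$$
It takes $P$ to $F_E=QP+R^E(x)P$. Its square is zero, so $\dot F_E=\theta^jR^E_j(x)F_E$. Since $F_E(0)=0$, we get $F_E=0$. Thus $P(1)$ is closed. It becomes the identity under the quasi-isomorphism $\cK\to\cA$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
The map $\ev_1\circ\mathrm{Exp}$ is a map of algebras. Since $R_j(0)=0$, we have $x(1)=Mc$ for a matrix $M\equiv1$ modulo $(\theta)$. Hence $\cK=\cJ[\theta]$ and $(\xi)=(c)$. The projection $\cK\to\cA$ is a quasi-isomorphism because $\cK$ is the Koszul complex of $-c$. Each $\cJ^i$ is locally a projective module over a completion of the ring of $\widetilde X\times X$, so it is flat over $\cO^e$.

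Let $z_1,\dots,z_n$ be local equations of the diagonal. They are cocycles of $\cK$ that vanish in $\cA$, so locally $z_i=Q\eta_i$ with $\eta_i\in\cK$. Modulo the nilpotent ideal $\cA^{>0}\cK$ we have $c=\xi$ and $\eta_i=m_{ij}\theta^j$, whence $z_i=-m_{ij}\xi^j$. Both $z$ and $\xi$ give bases of the conormal bundle, so $(m_{ij})$ is invertible. Therefore $\cJ[\eta]\to\cK$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem 1}
Put $\tau=\pi_n(\Td\cdot-):\cK\to\cS$.

\emph{Step 1: $\tau$ is a map of complexes.} In the coordinates $(\xi,\theta)$,
$$Q=\bar\partial+R^i\frac{\partial}{\partial\xi^i}-c^i\frac{\partial}{\partial\theta^i}.$$
Put $G^i_j=\partial c^i/\partial\xi^j$ and $B^i_j=\partial c^i/\partial\theta^j$. The differential of $\cS$ multiplies $d_2\xi^1\cdots d_2\xi^n$ by $R^i_i$. The map $\pi_n$ kills $\partial(c^iF)/\partial\theta^i$ for every $F\in\cK$. Hence
\begin{equation}\label{div}
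Q\pi_n(F)=\pi_n\big(QF+(R^i_i-B^i_i)F\big).
\end{equation}
Differentiating $Qc^i=0$ with respect to $\xi^j$ gives $QG^i_j=B^i_lG^l_j-G^i_lR^l_j$. Since $\Td=\det G$,
$$Q\,\Td=\tr(G^{-1}QG)\,\Td=(B^i_i-R^i_i)\,\Td .$$
Replacing $F$ by $\Td\cdot F$ in \eqref{div} now gives $Q\tau=\tau Q$.

\emph{Step 2: $\tau$ represents $\cJ\otimes\bq$.} Every morphism $\cK\to\cS$ in $D(\cJ)$ is the product of $\cJ\otimes\bq$ with a function on $X$. We may compute this function locally. A local section of $\widetilde X\to X$ defines a map of $\cO^e$-algebras from $\cJ$ to the completion of $\cO^e$, which kills $\cA^{>0}$. Base change along it turns $R$ into $0$, $\cK$ into the Koszul algebra of $-\xi$, and $\Td$ into $1$. So it turns $\tau$ into the local formula for $\bq$. The function is therefore $1$.

\emph{Step 3.} Tensor \eqref{dual} with $\cJ$. Since $\cK\to\cA=\cJ\otimes\cO_\Delta$ is a quasi-isomorphism of algebras, the first arrow becomes multiplication by $I_\cF(a)$, from $\cK$ to $\cF\otimes\cK$. By Step 2 the second arrow becomes $1\otimes\tau$. Thus the square commutes. Its bottom arrow comes from a map of complexes by Step 1. That map is bijective, because $\Td$ is a unit and the pairing $\pi_n(F_1F_2)$ on $\cJ[\theta]$ is perfect. \qed

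\subsection{The case of the diagonal}
Replace $t$ by $1-t$ in $r\mapsto\mathrm{Exp}(p_2^*r)$. The result is a path from $p_2^*$ to $p_1^*$, and Lemma 1 gives a map of resolutions $\BAR\to\cK$. Modulo $(c)$ the path is $r\mapsto r+\epsilon\,dr$, and the map is
$$\hkr[r_1|\dots|r_j]=\tfrac1{j!}\,dr_1\wedge\dots\wedge dr_j .$$
So for $\cF=\cO_\Delta$, the map $a\mapsto\widehat I_\cF(\pi_n(a\cdot-))$ is the twisted HKR map of [1].

In $\cF\otimes\cO_\Delta$, the map $I_\cF$ resolves the second factor, whereas [1] resolves the first. Let $J$ act by $(-1)^j$ on $j$-forms. For the path $r+\epsilon\,dr$, the map $I_0^t$ is $t^j\hkr$ on words of length $j$. Its translate $(t-1)^j\hkr$ is also a map of algebras, and the two agree on $\cO^e$. Their product is a map on $\BAR\otimes_{\cO^e}\BAR$. At $t=1$ it is $\hkr$ on one factor and the augmentation on the other. At $t=0$ the factors are exchanged and $\hkr$ is replaced by $J\hkr$. Hence $I_{\cO_\Delta}=J\circ\hkr$. Theorem 1 therefore says that the duality map is $(-\wedge\td(T_X))\circ J$, which is [1, Theorem 1].

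\subsection{Remark: the dictionary with Lie theory}
In [1] and [2], $T_X[-1]$ is compared with a Lie algebra and $\hkr$ with pull-back by the exponential map. Equation \eqref{ode} provides an actual exponential map, and Step 1 is the change of variables formula for it. The linear term of $\Log$ in $\xi$ is $\frac{\At}{1-e^{-\At}}\xi$, the series of [1, Theorem $2'$]. On a curve,
$$\Log=\xi+\theta R(\xi)/\xi,\qquad \Td=1+\theta\,(R(\xi)/\xi)' .$$

\section{The space of polynomial orbits}

From now on $\psi$ is admissible. We write $A=\cO_{\widehat C}$, and $\fa\subset A$ is the ideal of $Z_\red$.

\subsection{Proof of Proposition 2}
We work over a small affine open subset $W$ of $Z_\red$.

\emph{Step 1: splitting the pencil.} After shrinking $W$, choose $\lambda_0\in k\setminus\{1\}$ such that $\Pi_0=dg-\lambda_0\,df$ is invertible on $W$. Put $\Pi=\Pi_0^{-1}(dg-df)$. Then
$$\Pi_0^{-1}(dg-\lambda\,df)=\Pi-\frac{\lambda-1}{\lambda_0-1}(\Pi-1).$$
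So $0$ is an eigenvalue of $\Pi$ of multiplicity exactly $m$ at every point. Since $W$ is reduced, the characteristic polynomial of $\Pi$ is $x^mU(x)$ with $U(0)$ a unit. Put $V=\ker\Pi^m$ and $V'=\ker U(\Pi)$, and let $V_1,V_1'$ be their images under $\Pi_0$. The decompositions
$$T_C|_W=V\oplus V',\qquad f^*T_X|_W=V_1\oplus V_1'$$
are respected by $df$ and $dg$. On $V$, which has rank $m$, the map $df$ is invertible and $df^{-1}dg=e^\nu$ with $\nu$ nilpotent. On $V'$ the map $dg-df$ is invertible.

Choose \'etale coordinates $y_1,\dots,y_n$ on $X$ such that $dy_1,\dots,dy_m$ restrict to a basis of $V_1^\vee$. We claim that the map
$$\Lambda(\zeta(t),z)=\Big(dg\,\zeta(t)-df\,\zeta(t+1)-\sum_{i>m}z_i\frac{\partial}{\partial y_i},\ \ \zeta(0)\Big)$$
from $T_C|_W[t]\oplus\cO_W^{n-m}$ to $f^*T_X|_W[t]\oplus T_C|_W$ is bijective.

On $V[t]$, substitute $\zeta=e^{t\nu}\zeta_1$. The first component becomes $df\,e^{(t+1)\nu}(\zeta_1(t)-\zeta_1(t+1))$. There is exactly one polynomial with a given difference and a given value at $0$. So $V[t]$ maps bijectively to $V_1[t]\oplus V$.

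On the quotients, the operator $(dg-df)-df(e^{\partial_t}-1)$ is invertible, because its second term lowers degrees. It is also bijective on constants, and the $\partial/\partial y_i$ with $i>m$ form a basis modulo $V_1$. So for a given first component, exactly one $z$ produces a prescribed $\zeta(0)$. This proves the claim.

\emph{Step 2: the equations of $\fF$.} Let $\fn\subset T$ be a nilpotent ideal, and let $\gamma_0:\Spec T\to C$ factor through $W$ modulo $\fn$. Then there are a unique $\gamma:\Spec T[t]\to C$ and unique $z_{m+1},\dots,z_n\in\fn$ such that $\gamma\equiv\gamma_0$ modulo $\fn$, $\gamma(0)=\gamma_0$, and
$$y_i(g\gamma(t))-y_i(f\gamma(t+1))=\begin{cases}0&i\le m,\\ z_i&i>m.\end{cases}$$
Indeed, a solution modulo $\fn^r$ lifts to a pair $(\gamma,z)$ modulo $\fn^{r+1}$, since $C$ is smooth. Changing the lift changes the errors in these conditions by $\Lambda\otimes\fn^r/\fn^{r+1}$. So exactly one lift is a solution.

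Taking $T=A/\fa^r$ for all $r$, we obtain functions $z_i\in\fa$. By uniqueness, $\gamma\mapsto\gamma(0)$ identifies $\fF$ over $W$ with their zero locus. By Step 1, the tangent space of this locus at a closed point is the fiber of $V$. It has dimension $m$ and there are $n-m$ equations, so the $dz_i$ are independent.

\emph{Step 3: the flow.} Translation is an action of the additive group on $\fF$. It is given by a continuous coaction $\cO_\fF\to\cO_\fF\{t\}$, which is the identity modulo $\fa$. In characteristic $0$ such a coaction is $e^{tv}$, where the derivation $v$ is its coefficient of $t$. The relation $g\gamma(0)=f\gamma(1)$ says that $g^*=e^vf^*$. Finally $T_\fF|_W=V$, and $df$ is injective on $V$. So $N|_W$ and $N'|_W$ are the annihilators of $V$ and $V_1$, and the remaining assertions follow from Step 1. \qed

\subsection{The HKR theorem and the holonomy}
The map \eqref{hkr} is the map $I$ of Section 2 for the path $h\circ f^*$. In particular it is a map of algebras.

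\begin{lem}
The map $I:H\to K$ is a quasi-isomorphism. In the coordinates above, $I[y_1],\dots,I[y_m]$ form a basis of $\Omega_\fF$.
\end{lem}

\begin{proof}
We may replace $H$ by $A[\eta_1,\dots,\eta_n]$, with $\eta_i=[y_i]$ and $Q\eta_i=g^*y_i-f^*y_i$. We have $I(\eta_i)=\int_0^1e^{tL_v}(f^*dy_i)\,dt$. On $\Omega_\fF|_W$ the operator $L_v$ is $\cO_W$-linear and nilpotent, so $\int_0^1e^{tL_v}dt$ is invertible there. This gives the second assertion.

For $i>m$ choose $a_{ij}\in A$ such that $I$ kills $\eta_i'=\eta_i-\sum_{j\le m}a_{ij}\eta_j$. Then $Q\eta_i'$ vanishes on $\fF$. Along $W$ the forms $dy_i-\sum a_{ij}dy_j$ are a basis of $N'$, and $g^*-f^*$ takes them to the forms $d(Q\eta'_i)$. By Proposition 2 the latter are a basis of $N|_W$. So the $Q\eta_i'$ form a regular sequence generating the ideal of $\fF$, and $A[\eta']\to\cO_\fF$ is a quasi-isomorphism. Adjoining $\eta_1,\dots,\eta_m$ to both sides proves the lemma.
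\end{proof}

Let $E$ be equivariant for the flow. Define $\mu:h^*E\to(K\otimes E)\{t\}$ by setting $\epsilon=0$ and sending $1\otimes s$ to $e^{tL_v}s$.

\begin{lem}
The class $\At_v(E)$ is nilpotent, and $\mu\circ\ev_0^{-1}=\exp(t\,\At_v(E))$.
\end{lem}

\begin{proof}
The map $1\otimes s\mapsto1\otimes e^{tL_v}s$ identifies $h^*E$ with $\mathcal P(E)\{t\}$, equipped with the differential $Q+\epsilon\partial_t$. Under it, $\mu$ is the projection in the exact sequence
$$0\to\epsilon(K\otimes E)\{t\}\to\mathcal P(E)\{t\}\to(K\otimes E)\{t\}\to0 .$$
By Lemma 3 a power of $\fa$ kills the cohomology sheaves of $K$. Since $\cO_\fF\{t\}$ is flat over $\cO_\fF[t]$, we may replace $\{t\}$ by $[t]$ in this sequence, up to quasi-isomorphism. As $Z$ is noetherian, $U=\mu\,\ev_0^{-1}$ is then a polynomial in $t$ with coefficients in $\HH^0(Z,K\otimes\mathcal End\,E)$.

The connecting morphism of the sequence is $\epsilon(\partial_t-\At_v)$, and its composite with $\mu$ is zero. Hence $\dot U=\At_vU$ and $U(0)=1$. Both assertions follow.
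\end{proof}

\section{Some linear algebra: the symbol of a trace}

This section gives a version of the transformation law for residues that applies to sequences which need not be regular. The algebras $A$, $B$ and $K$ are arbitrary here, and lie in degrees $\le0$.

If a dg $K$-module $L$ is stalkwise homotopy equivalent to $K^r[1]$, put $\det L=\Sym^rL$. The higher symmetric powers of $L$ are acyclic. Let $0\to L_1\to L\to L_2\to0$ be an exact sequence of such modules, of ranks $r$, $r+s$ and $s$, stalkwise split as a sequence of graded modules. The filtration of $\det L$ by the degree in $L_1$ has only one quotient that is not acyclic. So the image of $\Sym^rL_1\otimes\Sym^sL$ in $\det L$ maps quasi-isomorphically to both $\det L$ and $\det L_1\otimes\det L_2$. This defines an isomorphism
\begin{equation}\label{det}
\det L\cong\det L_1\otimes\det L_2
\end{equation}
in $D(K)$, natural for maps of exact sequences.

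Call an $A$-algebra $B$ \emph{Koszul of rank $r$} if its stalks have two properties. They are free as graded algebras over the stalks of $A$, on generators of negative degree, and they receive a quasi-isomorphism from the Koszul algebra of $r$ elements. Fix a map of algebras $B\to K$, and put
$$P=K\otimes_AB,\qquad\fm=\ker(P\to K),\qquad L_{B/A}=\fm/\fm^2=K\otimes_B\Omega_{B/A}.$$
Stalkwise $P$ is free over $K$ on the elements $1\otimes b-b\otimes1$, where $b$ runs through the generators. Thus $\fm^j/\fm^{j+1}=\Sym^jL_{B/A}$.

Free algebras of this kind are cofibrant [22]. So a quasi-isomorphism between two of them induces quasi-isomorphisms on $P$ and on $L_{B/A}$, and hence on every $P/\fm^j$ and every $\fm^j$. For the Koszul algebra of $r$ elements, $\fm$ is generated by $r$ odd elements, and $\fm^{r+1}=0$. In general, therefore, $\fm^{r+1}$ is acyclic. We obtain a morphism in $D(P)$,
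$$\iota_{B/A}:\det L_{B/A}\xleftarrow{\ \sim\ }\fm^r\subset P .$$
Let $M$ be a dg $B$-module, and let $\tau:M\to S$ be a morphism in $D(A)$. Its \emph{symbol} is the composite
$$\sigma(\tau):\det L_{B/A}\otimes^L_BM\xrightarrow{\ \iota\ }P\otimes_B^LM=K\otimes^L_AM\xrightarrow{\ \tau\ }K\otimes^L_AS .$$

\begin{lem}
\begin{enumerate}
\item The symbol is compatible with base change in $A$ and in $K$, with quasi-isomorphisms in $B$, and with morphisms $M'\to M$ in $D(B)$. In particular, composing $\tau$ with multiplication by a class of $B$ multiplies $\sigma(\tau)$ by the image of that class in $K$.
\item Let $A$ lie in degree $0$, and let $B=\Sym_A(E[1])$ as a graded algebra, with $E$ locally free of rank $r$. Then the symbol of the projection $B\to\Sym^r(E[1])$ is the identity of $K\otimes\Sym^r(E[1])$.
\item Let $A\to B\to B'\to K$ be given. Assume that $B/A$, $B'/B$ and $B'/A$ are Koszul of ranks $r$, $s$ and $r+s$. For $\tau':B'\to M$ in $D(B)$ and $\tau:M\to S$ in $D(A)$, we have $\sigma(\tau\tau')=\sigma(\tau)\circ(1\otimes\sigma(\tau'))$ under \eqref{det}.
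\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the naturality of $\iota$ and the fact that $B$ acts on $\det L_{B/A}$ through $K$. For (2), let $\eta_i$ be a local basis of $E[1]$. Then $\fm^r$ is generated by $\prod_i(1\otimes\eta_i-\eta_i\otimes1)$, which the projection takes to $1\otimes\eta_1\cdots\eta_r$.

For (3), use the subscript $1$ for $B/A$, the subscript $2$ for $B'/B$, and no subscript for $B'/A$. Put $\fn=\fm_1P$, so that $\fn^j=\fm_1^j\otimes_BB'$. Then $\fn^{r+1}$ is acyclic, and $\fn^r/\fn^{r+1}=\det L_1\otimes P_2$.

Let $\fp=\fn^r\cap\fm^{r+s}$. It maps onto $\det L_1\otimes\fm_2^s$, with kernel $\fn^{r+1}\cap\fm^{r+s}$. The quotient of $\fn^{r+1}$ by this kernel has a finite filtration whose quotients are $\Sym^aL_1\otimes\Sym^bL_2$ with $a>r$. So the kernel is acyclic, and $\fp\to\det L_1\otimes\det L_2$ is a quasi-isomorphism.

The image of $\fp$ in $\det L$ is the submodule used to define \eqref{det}. Hence $\iota_{B'/A}$ is represented by the inclusions $\fp\subset\fn^r\subset P$. By what we have just seen, the first inclusion represents $1\otimes\iota_{B'/B}$. The second represents $\iota_{B/A}\otimes_BB'$. Since $\iota_{B/A}\otimes_B^L-$ commutes with $\tau'$, the formula follows.
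\end{proof}

\section{Proof of Theorem 2}

We return to the notation of Section 4. By Lemma 3, it remains to compare $\psi^*\bq:H\to f^*S_X$ with
$$\tau=\gys\circ\pi_m\circ I:H\to S_C .$$
Locally, $\psi^*\bq$ is the top projection of a Koszul algebra. So it induces an isomorphism $H\cong R\cH om_A(H,f^*S_X)$. Therefore
\begin{equation}\label{unknown}
\tau=\psi^*\bq\,(w\cdot-)
\end{equation}
for a unique $w\in\HH^0(Z,H\otimes\omega_f)$. We must show that $I(w)=\be\,\td_v^{-1}$. We do this by computing the symbols of both sides.

\subsection{The two symbols}
Consider first the Koszul $\cO^e$-algebra $\BAR$, mapped to itself. Both $\sigma(\bq)$ and $\det\alpha_R$ are morphisms between line bundles on $X$ placed in degree $-n$. They can be compared on stalks, where they agree by Lemma 5(2), since $\alpha_R[y_i]=dy_i$. By base change and Lemma 1,
\begin{equation}\label{sym1}
\sigma(\psi^*\bq)=\det(\ev_0\,\alpha):\det L_{H/A}\xrightarrow{\ \sim\ }K\otimes f^*S_X .
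\end{equation}

Let $\delta:K\to\Omega^1_K$ be the universal continuous derivation over $k$, of degree $0$. The module $\Omega_K^1$ is locally free on the elements $\delta x_i$ and $\delta(dx_i)$, where the $x_i$ are coordinates on $\fF$. Let $\cL=\Omega^1_K\oplus(\Omega_C[1]\otimes K)$ be the cone of the natural map $\Omega_C\otimes K\to\Omega^1_K$. Thus $Q(\bd a)=\delta a$, where $\bd a\in\Omega_C[1]$ is the shift of $da$. There is an exact sequence
\begin{equation}\label{cone}
0\to\cL'\to\cL\to K\otimes\Omega_\fF[1]\to0,\qquad\cL'=K\delta\cO_\fF\oplus(\Omega_C[1]\otimes K).
\end{equation}
The inclusion $N[1]\otimes K\subset\cL'$ is a quasi-isomorphism. So \eqref{det} identifies $\det\cL$ with $K\otimes\det(N[1])\otimes S_\fF=K\otimes S_C$.

By adjoining sheaves of generators in degrees $-1,-2,\dots$, choose quasi-isomorphisms of $A$-algebras
$$B=A\otimes\Sym U\to\cO_\fF,\qquad I':B'=(B\otimes_AH)\otimes\Sym U'\to K,$$
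where $I'$ extends the given maps on $B$ and $H$. By Proposition 2 and Lemma 3, $H\to B'$ is a quasi-isomorphism, and $B/A$, $B'/B$ and $B'/A$ are Koszul of ranks $n-m$, $m$ and $n$.

As a graded algebra, $B'=A\otimes G$ with $G=\Sym U\otimes\mathrm{Sh}\otimes\Sym U'$. Let $\beta:B'\to\cL$ be the derivation of degree $-1$ given by $a\otimes b\mapsto\bd a\cdot I'(b)$ for $b\in G$. Then
$$\chi=\delta I'-Q\beta-\beta Q:B'\to\cL$$
is a closed derivation that kills $A$ and maps $B$ into $\cL'$. It therefore maps the exact sequence
$$0\to L_{B/A}\to L_{B'/A}\to L_{B'/B}\to0$$
to \eqref{cone}.

On the quotients, this is the map induced by $I'$. Its determinant is $\sigma(\pi_mI')$, by Lemma 5(1) and (2). On the submodules, note that $\chi(\eta)=-\bd(Q\eta)$ for $\eta\in B^{-1}$. By the local formula for $\gys$ and Lemma 5(2), the determinant of this map, tensored with $S_\fF$, is $\sigma(\gys)$. A check on stalks suffices here, since both are base changes of morphisms between line bundles on $\fF$ placed in degree $-n$. Lemma 5(3) now gives
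\begin{equation}\label{sym2}
\sigma(\tau)=\det\big(\chi:L_{H/A}\to\cL\big).
\end{equation}

\subsection{The final computation}
For a function $r$ on $X$, write $h(r)$ for $h(f^*r)$. Recall that $\cM=h^*f^*\Omega_X[1]$. Define a $K$-linear map $\Theta:\cM\to\cL$ by
$$\Theta(\bd r\cdot\kappa)={\textstyle\int}\,\delta h(r)\,\kappa+\bd(f^*r)\,\ev_0\kappa-\bd(g^*r)\,\ev_1\kappa,\qquad\kappa\in\widetilde K,$$
where $\delta$ treats $t$ and $\epsilon$ as constants. It is a map of complexes by \eqref{stokes}.

We claim that $\chi=\Theta\alpha$ on $H$. Both sides are $A$-linear, so it suffices to consider a word $\mathbf r=[r_1|\dots|r_j]$. The map $\beta$ kills $\mathbf r$ and the inner terms of $Q\mathbf r$. Hence
$$\chi(\mathbf r)=\delta I(\mathbf r)+I[r_1|\dots|r_{j-1}]\,\bd(f^*r_j)-\bd(g^*r_1)\,I[r_2|\dots|r_j].$$
The last two terms are the last two terms of $\Theta\alpha(\mathbf r)$. By the Leibniz rule,
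$$\delta I(\mathbf r)=\sum_i\int_0^1I_t^1[r_1|\dots|r_{i-1}]\ \delta\big(r_i^\flat(t)\big)\ I_0^t[r_{i+1}|\dots|r_j]\,dt,$$
and this is the first term. The claim follows.

Combining the claim with \eqref{unknown}, \eqref{sym1}, \eqref{sym2} and Lemma 5(1), we obtain
$$I(w)=\det\big(\Theta\,\ev_0^{-1}:K\otimes f^*\Omega_X[1]\to\cL\big).$$
To evaluate this determinant, consider the exact sequence
\begin{equation}\label{last}
0\to h^*N'[1]\to\cM\to h^*\Omega_\fF[1]\to0 .
\end{equation}
The derivation $\delta h$ is defined on $\cO_\fF$. So the integral in $\Theta$ factors through $h^*\Omega_\fF[1]$ and vanishes on $h^*N'[1]$. Thus $\Theta$ maps \eqref{last} to \eqref{cone}.

On the submodules, $\Theta$ is $f^*\ev_0-g^*\ev_1$, with values in $N[1]\otimes K$. After composition with $\ev_0^{-1}$ this is $f^*-g^*\circ\hol$, whose determinant is $\be$.

On the quotients, the term $\delta(e^{tv}a)$ of $\delta h(a)$ disappears, and $\Theta$ is $\int_0^1\mu\,dt$. By Lemma 4, its composite with $\ev_0^{-1}$ is
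$$\int_0^1\exp\big(t\,\At_v(\Omega_\fF)\big)\,dt=\frac{\exp\At_v(\Omega_\fF)-1}{\At_v(\Omega_\fF)},$$
whose determinant is $\td_v^{-1}$.

Both $\Theta$ and $\ev_0$ are maps of exact sequences. The naturality of \eqref{det} therefore gives $I(w)=\be\,\td_v^{-1}$. This proves Theorem 2. \qed

\begin{thebibliography}{22}

\bibitem{1} A. C. Ramadoss, \emph{The relative Riemann--Roch theorem from Hochschild homology}, New York J. Math. 14 (2008); arXiv:math/0603127.

\bibitem{2} N. Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann--Roch theorem}, J. London Math. Soc. 79 (2009); arXiv:math/0610553.

\bibitem{3} A. C\u ald\u araru, \emph{The Mukai pairing, I: the Hochschild structure}, arXiv:math/0308079.

\bibitem{4} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem{5} J. Grivaux, \emph{On a conjecture of Kashiwara relating Chern and Euler classes of $\cO$-modules}, arXiv:0910.5384.

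\bibitem{6} J. Grivaux, \emph{The Hochschild--Kostant--Rosenberg isomorphism for quantized analytic cycles}, arXiv:1109.0739.

\bibitem{7} S. Yu, \emph{Todd class via homotopy perturbation theory}, arXiv:1510.07936.

\bibitem{8} F. Naef and P. Safronov, \emph{Torsion volume forms}, arXiv:2308.08369.

\bibitem{9} G. Kondyrev and A. Prikhodko, \emph{Equivariant Grothendieck--Riemann--Roch theorem via formal deformation theory}, arXiv:1906.00172.

\bibitem{10} D. Arinkin, A. C\u ald\u araru and M. Hablicsek, \emph{Formality of derived intersections and the orbifold HKR isomorphism}, arXiv:1412.5233.

\bibitem{11} D. Toledo and Y. L. L. Tong, \emph{The holomorphic Lefschetz formula}, Bull. Amer. Math. Soc. 81 (1975).

\bibitem{12} N. R. O'Brian, \emph{Zeroes of holomorphic vector fields and Grothendieck duality theory}, Trans. Amer. Math. Soc. 229 (1977), 289--306.

\bibitem{13} D. Toledo and Y. L. L. Tong, \emph{A parametrix for $\bar\partial$ and Riemann--Roch in \v Cech theory}, Topology 15 (1976).

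\bibitem{14} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999).

\bibitem{15} P. \v Severa and M. \v Sira\v n, \emph{Integration of differential graded manifolds}, Int. Math. Res. Not. (2020).

\bibitem{16} J. Block and E. Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{17} J. B. Carrell and D. I. Lieberman, \emph{Vector fields and Chern numbers}, Math. Ann. 225 (1977).

\bibitem{18} A. Grothendieck and L. Illusie, \emph{Formule de Lefschetz}, SGA 5, Expos\'e III, Lecture Notes in Math. 589, Springer, 1977.

\bibitem{19} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{20} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\bibitem{21} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

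\bibitem{22} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997).

\end{thebibliography}

\end{document}
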